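\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\,\bar{\mathrm{d}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rcl}{R_{\rm cl}}
\newcommand{\ncl}{N_{\rm cl}}
\newcommand{\rhc}{R_{\rm hc}}
\newcommand{\phc}{p_{\rm hc}}
\newcommand{\lpar}{\lambda_{\rm par}}

\begin{document}
\title{Rigorous bounds on the Avrami exponent\\ for clustered and hard-core nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations by Uebele and Hermann indicated that the Avrami exponent $n$ is
lowered when nuclei are clustered and raised when they are placed by
sequential hard-core inhibition. Here both effects are treated without
approximation, for instantaneous and for continuous nucleation. For clusters
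of arbitrary shape, $n$ is bounded from below by an explicit function of the
mean number $\ncl$ of nuclei per cluster. For instantaneous nucleation and
large $\ncl$ the bound behaves as $(9\ln\ncl/\ncl)^{1/3}$, and uniform
spherical clusters attain it asymptotically, constant included. For hard-core
nuclei, $n$ is proved to exceed the Johnson-Mehl-Avrami (JMA) value throughout
the transformation if the packing fraction is at most $1/30$ (instantaneous
nucleation) or $1/36$ (continuous nucleation). For instantaneous nucleation, an
exact sum rule gives the integrated excess at every packing fraction below
saturation. Finally, for diffusion controlled growth the late-time rate
constant is shown to be exactly one quarter of the JMA value.
\end{abstract}

\section{Introduction}\label{intro}
Isothermal crystallization data are usually condensed into one number, from
which the mechanism of the transformation is then inferred. If $\chi(t)$ is the
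crystallized volume fraction, this number is the slope of the Avrami plot,
\begin{equation}\label{defn}
n(t)=\frac{\mathrm d\ln W}{\mathrm d\ln t},\qquad W(t)=-\ln[1-\chi(t)] .
\end{equation}
For Poisson distributed nuclei and a constant growth rate, the theory of
Kolmogorov, Johnson, Mehl and Avrami \cite{kjma} identifies $W$ with the
extended volume fraction $W_0$. The slope is then $n_0=3$ for instantaneous
nucleation (INST) and $n_0=4$ for continuous nucleation (CONT).

Uebele and Hermann \cite{uh} replaced the Poisson field by a cluster field and
by a hard-core field. In simulations with several hundred grains, the fitted
exponent fell in the first case and rose in the second. They also found that
phantom nuclei change $\chi$ by less than $0.01$ when growth is diffusion
controlled.

For cluster fields, exact integral expressions for $\chi$ are now available
\cite{vr}. In the language of empty space functions, Last and Szekli
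\cite[section 3]{ls} showed that $W'(t)/t^2$ decreases in case INST, and they
found its limits at $0$ and $\infty$. This implies $n\le3$. It does not say
how small $n$ can become for clusters of a given size.

Less is known for the hard-core field of \cite{uh}, which is that of random
sequential adsorption. Hard-core kinetics has been computed from series in
correlation functions, truncated at second order \cite{tfv,tom}, and the
truncation error is not controlled. Nguyen and Baccelli \cite{nb} derived an
exact evolution equation for the generating functional of the field. I know of
no proof, at any positive density, that $n>n_0$ at all times, or even that
$\chi$ always exceeds its JMA value. A hard core alone does not suffice. For
example, delete the points of a lattice inside a periodic array of large
holes. The transformation then almost stalls once the regions between the
holes are filled, and $n$ comes close to zero.

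This paper gives an asymptotically optimal lower bound on $n$ for clusters, and
it proves $n>n_0$ for the hard-core field in an explicit range of densities.
It also finds the late-time limit of the phantom error, which is usually
regarded as negligible \cite{uh,tfrev}. Section~\ref{models} defines the
models and section~\ref{technique} derives the estimates. The theorems follow
in section~\ref{results}.

\section{The models}\label{models}
The nucleation sites form a stationary point field of density $\lambda$ in
$\mathbb R^3$. Each site has an independent activation time $\tau$, and at
time $t\ge\tau$ it carries a ball of radius $v(t-\tau)$. Put $r=vt$ and
$\omega=4\pi/3$. The two nucleation laws are:
\begin{itemize}
\item INST: $\tau=0$. Put $b=0$ and $\theta=1$.
\item CONT: $\tau$ is uniform on $[0,T]$, so that predefined sites are
activated in random order at the constant rate $\lambda/T$. Only times $t<T$,
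before the sites are exhausted, are considered. Put $b=1$ and $\theta=t/(4T)$.
\end{itemize}
The ball of a site activated inside another grain stays inside that grain, so
it need not be removed.

Let $F(\ell)=\Prob(v\tau\le\ell)$. A site at $x$ has covered the origin with
probability $f_t(x)=F(r-|x|)$. Therefore
\begin{equation}\label{basic}
e^{-W}=\E\prod_{\text{sites }x}[1-f_t(x)],\qquad
W_0=\lambda\int f_t\dd x=\lambda\theta\omega r^3\propto t^{n_0},
\end{equation}
where $n_0=3+b$. Under the substitution $x=rz$, the measure
$f_t\dd x/\!\int f_t$ becomes $\phi(z)\dd z$. Here $\phi\propto(1-|z|)^b$ is a
probability density on the unit ball which does not depend on $t$.

An increment of $\chi$ is at most the corresponding increment of $W_0$. Hence
$W$ is locally Lipschitz as long as $\chi<1$, and $n(t)$ exists for almost
every $t$. Statements about $n(t)$ are meant in this sense. The slope of a
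chord of the Avrami plot is an average of $n$, and a least-squares slope is an
average of chord slopes. Thus a bound valid at all times also holds for the
exponent fitted to the exact curve on any time window.

In the \emph{cluster model}, parent points form a Poisson field of density
$\lpar$. Each parent is replaced by a Poisson number of sites with mean
$\ncl$, displaced independently according to a probability density $\mu$.
The density $\mu$ is arbitrary. The spherical (Mat\'ern) clusters of \cite{uh}
are obtained when $\mu$ is uniform on a ball of radius $\rcl$.

In the \emph{hard-core model}, trial points arrive at random. A trial point is
accepted if no previously accepted point lies within the distance $2\rhc$. This
is the algorithm of \cite{uh}, taken in infinite volume. For this model
$2\rhc$ is the unit of length, $B_x$ is the unit ball about $x$, and
$\db x=\mathrm dx/\omega$, so that $B_x$ has measure one. The trial points
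$\xi=(x,s)$ form a Poisson field on $\mathbb R^3\times[0,\zeta]$ with intensity
$\mathrm d\xi=\db x\dd s$. The label $s$ only fixes the order of the trials and
is unrelated to $t$. The construction is well defined, because the expected
number of chains of $j$ successively earlier conflicting trials that start
from a given trial is at most $\zeta^j/j!$ (see \cite{nb}).

The packing fraction is $\phc=\omega\rhc^3\lambda$. Let $\rho(s)$ be the mean
number of points accepted in $B_0$ up to label $s$, so that
$\rho(\zeta)=8\phc$. The derivative $\rho'(s)$ is the probability that $B_0$
is still empty, whence $1-\rho\le\rho'<1$ for $s>0$. It follows that
\begin{equation}\label{pzeta}
1-e^{-\zeta}\le8\phc<\zeta .
\end{equation}

\section{The analytical technique}\label{technique}
Since $n-n_0$ is the logarithmic derivative of $W/W_0$, the sign of the
deviation is decided by the monotonicity of this ratio. For both point fields
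the ratio will be written as an average over $z$, and the covering region will
be dilated about its point $x=rz$. For $|z|<1$ and a fixed vector $w$,
\begin{equation}\label{dil}
\frac{\partial}{\partial r}\bigl(r-|rz+w|\bigr)=1-z\cdot\hat y>0,
\qquad y=rz+w,\quad\hat y=y/|y| .
\end{equation}
Thus $f_t(rz+w)$ is non-decreasing in $t$. The same nesting of balls underlies
the monotonicity found in \cite{ls}.

\subsection{Volume and surface of one cluster}
Let $U$ be the union of the grains of a cluster whose parent is at the origin.
The number of these grains that cover $x$ is Poisson distributed with mean
$m(x)=\ncl(f_t*\mu)(x)$. Put
\[
p(x)=1-e^{-m(x)},\qquad V=\E|U|=\int p\dd x,\qquad M=\theta\ncl .
\]
Then $\int m\dd x=M\omega r^3$. The clusters form a Boolean model, so
$W=\lpar V$. All radii grow at the same rate. By the coarea formula,
$\mathrm dV/\mathrm dr$ therefore equals the mean surface area $S$ of $U$, and
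\begin{equation}\label{nSV}
n=rS/V .
\end{equation}

\begin{lemma}\label{lem:up}
In the cluster model $W/W_0$ is strictly decreasing.
\end{lemma}
\begin{proof}
Write $p=m\,k(m)$, where $k(m)=(1-e^{-m})/m$ is strictly decreasing. Inserting
the definition of $m$ for the first factor gives
\begin{equation}\label{clratio}
\frac W{W_0}=\iint\mu(x)\phi(z)\,k\bigl(m(x+rz)\bigr)\dd x\dd z .
\end{equation}
By (\ref{dil}), $m(x+rz)=\ncl\int\mu(x')f_t(rz+x-x')\dd x'$ is non-decreasing
in $t$. Its average over $x$ and $z$ increases strictly. Indeed, $w=x-x'$
satisfies $0<|w|<2r$ with positive probability, and for such $w$ the integral
$\int\phi(z)f_t(rz+w)\dd z$ increases strictly. In case INST it is
proportional to the overlap of two unit balls at distance $|w|/r$. In case
CONT its integrand increases strictly on that overlap.
\end{proof}

For the bound in the other direction, define for $0<n\le3$
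\begin{equation}\label{Psi}
\Psi(n)=\Bigl(\frac{27}{n^3}-1\Bigr)L(n),\qquad
L(n)=\begin{cases}\dfrac{\ln(2/n)}{1-n/2},&n<2,\\[2mm] 1,&n\ge2.\end{cases}
\end{equation}
The function $\Psi$ decreases continuously from $\infty$ to $0$. Its inverse is
denoted by $n_*$. For small $n$ one has $\Psi(n)\sim27n^{-3}\ln(1/n)$, and so
\begin{equation}\label{asym}
n_*(M)\sim(9\ln M/M)^{1/3}\qquad(M\to\infty).
\end{equation}

\begin{lemma}\label{lem:low}
For every $\mu$, $n(t)\ge n_*(M)$.
\end{lemma}
\begin{proof}
A small exponent requires the cluster to be both large and nearly free of
pores. The two requirements are estimated separately.

\emph{Size.} Let $m(x,y)\le m(y)$ be the mean number of grains that cover both
$x$ and $y$. The covariance of the events $x\in U$ and $y\in U$ is
\[
e^{-m(x)}\,e^{-[m(y)-m(x,y)]}\,\bigl[1-e^{-m(x,y)}\bigr]\le e^{-m(x)}m(x,y).
\]
No grain has a volume above $\omega r^3$, so
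$\int m(x,y)\dd y\le\omega r^3m(x)$. Since $me^{-m}\le p$, integration gives
$\E|U|^2\le V^2+\omega r^3V$. The isoperimetric inequality and H\"older's
inequality now yield
\[
S^3\ge27\omega\bigl(\E|U|^{2/3}\bigr)^3\ge\frac{27\omega V^4}{\E|U|^2}
\ge\frac{27\omega V^3}{V+\omega r^3}.
\]
With (\ref{nSV}) this reads
\begin{equation}\label{size}
\frac V{\omega r^3}\ge\frac{27}{n^3}-1 .
\end{equation}

\emph{Pores.} If $x\in U$ and $x+w\notin U$, the segment from $x$ to $x+w$
leaves $U$ through its boundary. The set of such $x$ therefore has volume at
most $\int_{\partial U}(w\cdot\mathbf n)_+\dd A$, where $\mathbf n$ is the outer
normal. Averaged over the directions of $w$ and over $U$, this bound equals
$|w|S/4$. For $|w|>2r$ no grain covers both $x$ and $x+w$, so the two points
are covered independently. The mean volume of the set is then
\[
\int p(x)[1-p(x+w)]\dd x\ge V-\int p^2\dd x,
\]
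by the Cauchy-Schwarz inequality. Letting $|w|$ decrease to $2r$ gives
\begin{equation}\label{pores}
\bar p:=\frac1V\int p^2\dd x\ge1-\frac n2 .
\end{equation}

\emph{Combination.} The function $H(p)=-p^{-1}\ln(1-p)=\sum_{j\ge0}p^j/(j+1)$
is increasing and convex, and $m=pH(p)$. Jensen's inequality for the
probability density $p(x)/V$, together with (\ref{pores}), gives
\[
M\omega r^3=\int pH(p)\dd x\ge VH(\bar p)\ge VL(n).
\]
By (\ref{size}), $M\ge\Psi(n)$ whenever $n\le3$. For $n>3$ there is nothing to
prove.
\end{proof}

\begin{lemma}\label{lem:sharp}
Consider spherical clusters. Let $M\to\infty$, and choose $r/\rcl$ so that
$m_*:=M(r/\rcl)^3$ equals $\frac13\ln M+\ln\ln M$. Then $n/n_*(M)\to1$.
\end{lemma}
\begin{proof}
Write $R=\rcl$ and note that $r/R\to0$. For $r<R$ the surface
$S=\int e^{-m}\,\partial_rm\dd x$ is continuous in $r$, so that
Lemma~\ref{lem:low} applies at every such time. For $|x|\le R-r$ one has
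$m=m_*$. Everywhere, $0\le\partial_rm\le4m_*/r$. Fix $0<\varepsilon<1$ and
divide the integral for $S$ into three zones.

(i) The zone $|x|\le R-r$ contributes at most
\[
4\omega R^3m_*e^{-m_*}/r=4\omega R^2m_*^{2/3}/\ln M=o(R^2).
\]

(ii) Let $R-r<|x|\le R+(1-\varepsilon)r$. The cluster sphere contains a ball of
radius $\varepsilon r/4$ that lies within the distance $(1-\varepsilon/2)r$ of
$x$. Hence $m\ge c_\varepsilon m_*$, where $c_\varepsilon>0$ does not depend on
$M$. The zone has volume $O(R^2r)$ and contributes
$O(R^2m_*e^{-c_\varepsilon m_*})=o(R^2)$.

(iii) Let $|x|>R+(1-\varepsilon)r$. Up to a constant factor, $m(x)$ is the mean
overlap volume of the cluster sphere with a ball of radius $r-v\tau\le r$
about $x$. The surface of this ball meets the cluster sphere in a cap. On the
cap, the angle $\vartheta$ between the outer normal and $-x$ satisfies
$\cos\vartheta\ge1-\varepsilon$. Up to the same factor, $\partial_rm$ is the
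mean area of the cap, while $-\partial m/\partial|x|$ is the mean integral of
$\cos\vartheta$ over it. The contribution of the zone is thus at most
\[
\frac{4\pi(R+r)^2}{1-\varepsilon}\int e^{-m}
\Bigl(-\frac{\partial m}{\partial|x|}\Bigr)\dd|x|
\le\frac{4\pi(R+r)^2}{1-\varepsilon}.
\]

As $\varepsilon$ is arbitrary, $S\le[4\pi+o(1)]R^2$. Moreover
$V\ge\omega(R-r)^3(1-e^{-m_*})$. Therefore
$n\le[3+o(1)]\,r/R=[1+o(1)](9\ln M/M)^{1/3}$. Lemma~\ref{lem:low} and
(\ref{asym}) complete the proof.
\end{proof}

\subsection{A recursion for the hard-core field}
The hard-core field has to be controlled under the condition that the origin
is untransformed. This condition becomes arbitrarily improbable as $t$ grows,
so the estimates must not depend on it. They are obtained from a recursion
over modified systems. The idea is taken from the treatment of equilibrium
hard-core gases by Weitz \cite{weitz} and by Michelen and Perkins \cite{mp}.
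Sequential adsorption requires two coupled recursions, one directed to earlier
and one to later trials.

A \emph{system} is a pair $(\nu,f)$ of measurable functions from
$\mathbb R^3\times[0,\zeta]$ to $[0,1]$, where $f$ has bounded support. The
trials have intensity $\nu\dd\xi$, the set of accepted trials is $X$, and
\[
G(\nu,f)=\E\prod_{\eta\in X}[1-f(\eta)]>0 .
\]
For $\xi=(x,s)$ let $C^-_\xi=B_x\times[0,s)$ and
$C^+_\xi=B_x\times(s,\zeta]$. Let $f^\xi$ be $f$ set to one on $C_\xi^-$, and
let $\nu^\xi$ be $\nu$ set to zero on $C_\xi^+$. Define
\begin{equation}\label{quh}
q(\xi)=\frac{G(\nu,f^\xi)}{G(\nu,f)},\qquad
u(\xi)=\frac{G(\nu^\xi,f^\xi)}{G(\nu,f^\xi)},\qquad h(\xi)=q(\xi)u(\xi).
\end{equation}

An additional trial at $\xi$ is accepted exactly when $X$ has no point in
$C_\xi^-$. If it is rejected, nothing changes. If it is accepted, its effect on
the other trials is the same as that of deleting all trials in $C_\xi^+$.

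Two standard formulae for a Poisson field $\mathcal P$ are needed
\cite[chapters 4 and 19]{lp}. The Mecke equation is
$\E\sum_{\xi\in\mathcal P}A(\xi,\mathcal P)
=\int\E A(\xi,\mathcal P\cup\{\xi\})\,\nu\dd\xi$. The perturbation formula says
that, for bounded $A$ and an integrable variation $\dot\nu$ of the intensity,
the derivative of $\E A(\mathcal P)$ is
$\int\E[A(\mathcal P\cup\{\xi\})-A(\mathcal P)]\,\dot\nu\dd\xi$. For bounded
variations $\dot f$ and $\dot\nu$ of bounded support they give, respectively,
\begin{equation}\label{var}
(\ln G)^{\textstyle\cdot}=-\int\dot f\,\nu h\dd\xi,\qquad
(\ln G)^{\textstyle\cdot}=\int\dot\nu\,[(1-f)h-q]\dd\xi .
\end{equation}
Interpolate linearly, with parameter $\epsilon$, from $(\nu,f)$ to
$(\nu,f^\xi)$, and then from $(\nu,f^\xi)$ to $(\nu^\xi,f^\xi)$. Let
$h_\epsilon$ refer to the first family of systems, and let $\tilde q_\epsilon$
and $\tilde h_\epsilon$ refer to the second. Integration of (\ref{var}) gives
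\begin{align}
\ln q(\xi)&=-\int_0^1\!\dd\epsilon\int_{C_\xi^-}\nu(1-f)\,h_\epsilon\dd\eta,
\label{recq}\\
\ln u(\xi)&=\int_0^1\!\dd\epsilon\int_{C_\xi^+}
\nu\,[\tilde q_\epsilon-(1-f)\tilde h_\epsilon]\dd\eta .\label{recu}
\end{align}

Clearly $q\le1$. The region $C_\xi^+$ is free of trials with probability at
least $e^{-(\zeta-s)}$, so that $u(\xi)\le e^{\zeta-s}$. Inserting these bounds
into (\ref{recq}) and (\ref{recu}) shows that, in every system,
\begin{equation}\label{apriori}
e^{-a}\le q\le1,\qquad e^{-a}\le u(x,s)\le e^{\zeta-s},\qquad
a:=\int_0^\zeta e^{\zeta-s}\dd s=e^\zeta-1 .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $a<1$ and $\gamma=a/(1-a)$. There is a radial function $\delta\ge0$ on
$|x|>1$, depending only on $a$, with the following property. If two systems
agree outside $B_0\times[0,\zeta]$, their values of $q(x,s)$ differ by at most
$\delta(x)$ for all $|x|>1$ and all $s$. The moments
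$I_k=\int_{|x|>1}|x|^k\delta(x)\db x$ satisfy
\begin{equation}\label{moments}
I_0\le\frac{17}{32}\gamma,\qquad
I_2\le\gamma\Bigl(\frac{609}{640}+\frac35I_0\Bigr),\qquad
I_1\le\sqrt{I_0I_2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta$ denote the difference between the two systems. Suppose that
\begin{equation}\label{hyp}
|\Delta\ln q(x,s)|+|\Delta\ln u(x,s)|\le\delta_j(x)\qquad(|x|>1)
\end{equation}
for every such pair. By (\ref{apriori}) this holds with $\delta_0=3a$.
Corresponding interpolating systems again agree outside
$B_0\times[0,\zeta]$, so (\ref{hyp}) applies to them as well. Now compare the
integrands of (\ref{recq}) and (\ref{recu}) at a point $\eta=(w,s')$.

For $|w|\le1$, the first integrand lies in $[0,e^{\zeta-s'}]$ and the second in
$[1-e^{\zeta-s'},1]$. Each therefore differs between the systems by at most
$e^{\zeta-s'}$.

For $|w|>1$, the values of $\nu$ and $f$ are the same in both systems. Regard
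$(1-f)qu$ and $q-(1-f)qu$ as functions of $(\ln q,\ln u)$ on the convex set
$\ln q\le0$, $\ln u\le\zeta-s'$. All their first partial derivatives have
modulus at most $e^{\zeta-s'}$. Each integrand therefore differs by at most
$e^{\zeta-s'}\delta_j(w)$.

The regions $C_\xi^-$ and $C_\xi^+$ are disjoint parts of $B_x\times[0,\zeta]$.
Adding the two estimates proves (\ref{hyp}) with $\delta_j$ replaced by
\begin{equation}\label{iter}
\delta_{j+1}(x)=a\,\ell(x)+a\int_{B_x\setminus B_0}\delta_j(w)\db w .
\end{equation}
Here $\ell(x)$ is the measure of $B_0\cap B_x$, which is
$1-\frac34|x|+\frac1{16}|x|^3$ for $|x|\le2$ and zero beyond. As $a<1$, the
iteration converges uniformly to a radial fixed point $\delta$. Since $q\le1$,
it follows that $|\Delta q|\le|\Delta\ln q|\le\delta$.

The $j$th term of the Neumann series for $\delta$ has mass at most $a^j$ and is
supported in $|x|\le j+1$. All moments are therefore finite. Direct integration
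gives
\[
\int_{|x|>1}\ell\db x=\frac{17}{32},\qquad
\int_{|x|>1}|x|^2\ell\db x=\frac{609}{640},\qquad
\int_{B_w}|x|^2\db x=|w|^2+\frac35 .
\]
The fixed point equation then yields $I_0\le a(\frac{17}{32}+I_0)$ and
$I_2\le a(\frac{609}{640}+I_2+\frac35I_0)$. The bound on $I_1$ is the
Cauchy-Schwarz inequality.
\end{proof}

\subsection{Calculation of the slope for the hard-core field}
\begin{lemma}\label{lem:hc}
Let $k=b+1$. If $a<1$ and
\begin{equation}\label{crit}
\frac{k+3}3\,I_k<e^{-a},
\end{equation}
then $n(t)>n_0$ in the hard-core model.
\end{lemma}
\begin{proof}
\emph{Step 1: a formula for $W/W_0$.} Let the label $s$ run from $0$ to
$\zeta$. Whenever $B_x$ contains no accepted point, a point is accepted at $x$
at the rate $\db x$, and the product in (\ref{basic}) is multiplied by
$1-f_t(x)$. Let $G_s(f)$ be the mean of the product at label $s$. Then
\[
\partial_sG_s(f_t)=-\int f_t(x)\,G_s\bigl(\max(f_t,\one_{B_x})\bigr)\db x ,
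\]
which is the evolution equation of \cite{nb}. Write $q_s(x)$ for $q(x,s)$ in
the system $(1,f_t)$ stopped at label $s$. Division by $G_s(f_t)$ and
integration give
\begin{equation}\label{Wq}
W=\int_0^\zeta\!\dd s\int f_t(x)\,q_s(x)\db x,\qquad
\frac W{W_0}=\frac1{8\phc}\int_0^\zeta Q_s\dd s,
\end{equation}
where $Q_s=\int\phi(z)q_s(rz)\dd z$. It suffices to show that
$\mathrm dQ_s/\mathrm dr>0$ for each $s>0$. Stopping at $s\le\zeta$ only
decreases $a$ and $\delta$, so the preceding bounds remain valid.

\emph{Step 2: the derivative.} Fix $z$ and use coordinates centred at $x=rz$.
The ball $B_x$ is then at rest. By (\ref{dil}), the measure $f_t\db y$ grows at
the rate
\[
(1-x\cdot\hat y/r)\,\kappa(\mathrm dy),\qquad
\kappa(\mathrm dy)=F'(r-|y|)\db y .
\]
In case CONT, $\kappa$ is uniform on $|y|<r$, and the first formula of
(\ref{var}) applies directly. In case INST, $\kappa$ is the area measure on
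$|y|=r$ divided by $\omega$. The same formula then follows by applying the
Mecke equation to the first accepted point met by the expanding ball, which is
almost surely unique. In both cases $q_s(rz)$ is locally Lipschitz in $r$,
uniformly in $z$.

Differentiate the numerator and the denominator of $q_s(x)$. In the numerator,
the function $\max(f_t,\one_{B_x})$ does not change on $B_x$. With
$\eta=(y,s')$ the result is
\[
\frac{\mathrm d}{\mathrm dr}q_s(rz)=\int\!\kappa(\mathrm dy)\int_0^s\!\dd s'\,
h(\eta)\Bigl(1-\frac{x\cdot\hat y}r\Bigr)
\bigl[q_s(x)-\one_{\{|x-y|>1\}}\,q^\eta_s(x)\bigr].
\]
Here $q_s^\eta$ belongs to the system $(1^\eta,f_t^\eta)$, which agrees with
$(1,f_t)$ outside $B_y\times[0,s]$. After averaging over $z$,
$\mathrm dQ_s/\mathrm dr$ is a positive multiple of
$\int\kappa(\mathrm dy)\int_0^s h(\eta)J(\eta)\dd s'$, where
\[
J(\eta)=\int\psi_y(x)\bigl[q_s(x)-\one_{\{|x-y|>1\}}\,q_s^\eta(x)\bigr]\db x,
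\qquad\psi_y(x)=f_t(x)\Bigl(1-\frac{x\cdot\hat y}r\Bigr)\ge0 .
\]
By (\ref{apriori}) and Lemma~\ref{lem:decay},
\begin{equation}\label{J}
J(\eta)\ge e^{-a}\int_{B_y}\psi_y\db x-\int_{|x-y|>1}\psi_y(x)\,\delta(x-y)\db x .
\end{equation}

\emph{Step 3: a comparison that does not depend on $r$.} Follow a ray
$x=y+\sigma e$, with $|e|=1$ and $\sigma>0$. Since $|y|\le r$, the ray lies in
the ball $|x|\le r$ on an initial segment, and $\psi_y=0$ afterwards. On this
segment the functions $r-x\cdot\hat y$ and $r-|x|$ are non-negative and concave
in $\sigma$. Each of them, divided by $\sigma$, is therefore non-increasing.
Up to a constant, $\psi_y$ is the first function (INST) or the product of the
two (CONT). Hence $\psi_y/\sigma^k$ is non-increasing along the whole ray.

This means that $\psi_y\ge\psi_y(y+e)\sigma^k$ for $\sigma\le1$, and that the
reverse inequality holds for $\sigma\ge1$. Let $\bar\psi$ be the average of
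$\psi_y(y+e)$ over $e$. As $\delta$ is radial, the second integral in (\ref{J})
is at most $\bar\psi I_k$. The first is at least $3\bar\psi/(k+3)$.
Consequently
\[
J(\eta)\ge\Bigl(e^{-a}-\frac{k+3}3I_k\Bigr)\int_{B_y}\psi_y\db x>0 .
\]
Since $h>0$, the lemma follows.
\end{proof}

\section{Results and discussion}\label{results}

\subsection{Instantaneous nucleation}
\subsubsection{Results on the cluster model}
\begin{theorem}\label{thm:cl}
In case INST, for every cluster shape $\mu$ and every parent density,
\begin{equation}\label{clbound}
n_*(\ncl)\le n(t)\le3 ,
\end{equation}
where $n_*$ is the inverse of the function \textup{(\ref{Psi})}. As
$\ncl\to\infty$, the infimum of $n$ over all shapes and times is
\[
[1+o(1)]\Bigl(\frac{9\ln\ncl}{\ncl}\Bigr)^{1/3},
\]
and spherical clusters attain this asymptotic value.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:up}--\ref{lem:sharp} with $M=\ncl$.
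\end{proof}

The upper bound in (\ref{clbound}) is the consequence of \cite{ls} mentioned in
section~\ref{intro}. The lower bound and its optimality are the new statements.
They turn an observed exponent into a minimum cluster size,
$\ncl\ge\Psi(n)$, with no assumption on the shape or the extent of the
clusters. Some values are listed in table~\ref{tab}.

\begin{table}[h]
\centering
\caption{\label{tab}Lower bound $\Psi(n)$, rounded down, on the mean cluster
size needed to produce an exponent $n$ in case INST.}
\smallskip
\begin{tabular}{llllll}
\hline
$n$ & 2.5 & 2 & 1.5 & 1 & 0.5\\
$\Psi(n)$ & 0.72 & 2.37 & 8.05 & 36.0 & 397\\
\hline
\end{tabular}
\end{table}

For the sizes $\ncl=10$ and $20$ used in \cite{uh}, the theorem gives $n>1.41$
and $n>1.17$. The smallest fitted values reported there are $2.26$ and $2.01$.
Optimality is claimed only for large $\ncl$.

\subsubsection{Results on the hard-core model}
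\begin{theorem}\label{thm:hc}
Consider the hard-core model in case INST.
\begin{enumerate}
\item[\rm(a)] If $0<\phc\le1/30$, then $n(t)>3$ on $0<t<\infty$. In particular,
$\chi(t)$ exceeds the JMA value $1-e^{-W_0}$ for every $t>0$.
\item[\rm(b)] For every packing fraction below saturation, that is, for
$0<\zeta<\infty$,
\begin{equation}\label{sum}
\int_0^\infty[n(t)-3]\,\frac{\mathrm dt}t=\ln\frac\zeta{8\phc}>0 ,
\end{equation}
as an improper integral. The ratio $\zeta/(8\phc)$ is the mean number of trials
per accepted nucleus.
\end{enumerate}
\end{theorem}
\begin{proof}
For $r\le\rhc$ the grains are disjoint, so $\chi=W_0$. Hence $W/W_0\to1$ as
$t\to0$.

(a) By (\ref{pzeta}), $a\le8\phc/(1-8\phc)\le4/11$, and thus $\gamma\le4/7$.
From (\ref{moments}) one obtains $I_0\le17/56$, $I_2<0.648$ and $I_1<0.444$.
Then $\frac43I_1<0.60$, whereas $e^{-a}\ge e^{-4/11}>0.69$. So (\ref{crit})
holds with $k=1$, and Lemma~\ref{lem:hc} gives $n>3$. The ratio $W/W_0$
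therefore increases strictly from the value one.

(b) In (\ref{Wq}) one has $q_s\le1$, with equality for $|x|\le r-1$, because
$f_t=1$ on $B_x$ there. Thus $\zeta(r-1)^3\le W\le\zeta r^3$ for $r\ge1$. Since
$W_0=8\phc r^3$, the ratio $W/W_0$ tends to $\zeta/(8\phc)$. Integrating its
logarithmic derivative gives (\ref{sum}), and the sign follows from
(\ref{pzeta}).
\end{proof}

Part (a) covers the lowest density simulated in \cite{uh}, $\phc=0.02$. The
fit there gave $2.99$, against $2.97$ for the Poisson control. By the theorem,
the exact curve has a slope above $3$ on every window.

\subsection{Continuous nucleation}
\begin{theorem}\label{thm:cont}
Consider case CONT with $0<t<T$.
\begin{enumerate}
\item[\rm(a)] In the cluster model, $n_*\bigl(\ncl t/(4T)\bigr)\le n(t)\le4$
for every $\mu$, and every chord of the Avrami plot has a slope strictly below
$4$. As $\ncl t/T\to\infty$, spherical clusters of suitable radius attain the
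lower bound asymptotically.
\item[\rm(b)] In the hard-core model with $0<\phc\le1/36$, one has $n(t)>4$ and
$\chi(t)>1-e^{-W_0}$, for all values of $v$ and $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem:up}--\ref{lem:sharp} with
$M=\ncl t/(4T)$. In part (b), (\ref{pzeta}) gives $a\le2/7$ and
$\gamma\le2/5$. Hence $I_0\le17/80$ and $I_2<0.432$. Then $\frac53I_2<0.72$,
whereas $e^{-a}\ge e^{-2/7}>0.75$. So Lemma~\ref{lem:hc} applies with $k=2$. As
before, $W/W_0\to1$ as $t\to0$.
\end{proof}

Tomellini \cite{tom} obtains exponents slightly below $4$ for progressive
nucleation with a hard core. This does not conflict with part (b). In that
model the rate of attempts is constant, and the hard core reduces the rate of
successful nucleation. Here, as in \cite{uh}, the sites are placed beforehand.

\subsection{Discussion of crystallization kinetics}
For clusters, the counterpart of (\ref{sum}) follows from the known limits in
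\cite{ls}, or directly from (\ref{clratio}). In case INST the integral equals
$\ln[(1-e^{-\ncl})/\ncl]$, whatever the cluster shape. For spherical clusters,
moreover, $W$ is $\lpar\rcl^3$ times a function of $r/\rcl$ and $\ncl$. A
change in the radius or the spacing of the clusters therefore only translates
the Avrami plot. The non-monotonic dependence on the relative cluster radius
found in \cite{uh} thus reflects the position of the fitting window on a single
curve. At the time chosen in Lemma~\ref{lem:sharp}, $W\sim\lpar\omega\rcl^3$.
A suitable parent density therefore places this very small exponent at any
prescribed value of $\chi$.

For hard cores, $\chi=W_0$ implies $n=n_0(e^W-1)/W>n_0$ as long as $r<\rhc$,
at any density. In case INST this expression reaches $3.03$, $3.09$, $3.22$ and
$3.50$ at $r=\rhc$ for $\phc=0.02$, $0.06$, $0.13$ and $0.26$. The fitted
values in \cite{uh} are $2.99$, $3.07$, $3.27$ and $3.56$. For the three larger
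densities, this early-time formula and (\ref{sum}) are all that is proved here.

It remains to consider diffusion controlled growth, in the form simulated in
\cite{uh}. Nucleation attempts form a Poisson field of rate $\alpha$ in space
and time. An attempt is discarded if it falls inside the grain of an earlier
retained nucleus. A nucleus retained at time $t'$ carries a ball of radius
$g\sqrt{t-t'}$. The JMA formula, which keeps the discarded (phantom) nuclei,
has $W_0=\frac25\omega\alpha g^3t^{5/2}$.

\begin{theorem}\label{thm:diff}
In this model $W_0/4\le W\le W_0$ at all times, and $W/W_0\to1/4$ as
$t\to\infty$.
\end{theorem}
\begin{proof}
Measure times in units of $t$ and lengths in units of $g\sqrt t$. The attempts
$(x,s)$, $0\le s\le1$, then have intensity $\Lambda=\alpha g^3t^{5/2}$. The
origin is covered exactly when a retained nucleus lies in
$\Pi=\{|x|\le\sqrt{1-s}\}$. As $|\Pi|=2\omega/5$, this gives $W\le W_0$.

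Let $K=\{|x|\le1-\sqrt s\}$, so that $|K|=\omega/10$. For any attempt
$(x,s)\in K$ there is a retained nucleus $(y,s')$, possibly the attempt itself,
with $s'\le s$ and $|x-y|\le\sqrt{s-s'}$. By concavity of the square root,
\[
|y|\le1-\sqrt s+\sqrt{s-s'}\le\sqrt{1-s'} .
\]
The origin is then covered. Hence $W\ge\Lambda|K|=W_0/4$.

For the limit, fix a small $\varepsilon>0$. Choose finitely many points $y_i$
on the sphere of radius $1+3\varepsilon$, such that every point of this sphere
is within $\varepsilon$ of one of them. Consider two events:
\begin{itemize}
\item[(i)] for each $i$, an attempt occurs within $\varepsilon$ of $y_i$ before
time $\varepsilon^2$;
\item[(ii)] no attempt occurs in
$K_\varepsilon=\Pi\cap\{|x|\le1-\sqrt s+7\varepsilon\}$.
\end{itemize}
They concern disjoint regions and are therefore independent. The probability of
(i) tends to one as $\Lambda\to\infty$.

Suppose that both occur. By (i), a nucleus is retained within $2\varepsilon$ of
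each $y_i$ before time $\varepsilon^2$. By (ii), every attempt $(x,s)\in\Pi$
has $\sqrt s>1-|x|+7\varepsilon\ge7\varepsilon$. Its distance from one of those
retained nuclei is at most
\[
1-|x|+6\varepsilon<\sqrt s-\varepsilon\le\sqrt{s-\varepsilon^2},
\]
so it is discarded. The origin is thus uncovered, which shows that
$W\le\Lambda|K_\varepsilon|+o(1)$. Finally, $|K_\varepsilon|\to|K|$ as
$\varepsilon\to0$.
\end{proof}

To my recollection, two-sided estimates of this kind and the inner region $K$
appear in the work of Belen'kii \cite{bel} and Alekseechkin \cite{alek}, which
I have not been able to consult. I claim no priority for the two inequalities.
The point of the theorem is that the lower one is asymptotically exact. This
is compatible with the small absolute error found in \cite{uh}, because the
limit concerns the last untransformed remnants. For those, the JMA decay
constant is four times too large.

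\section{Conclusions}
The two trends observed by Uebele and Hermann have been turned into
inequalities that hold throughout the transformation, for both nucleation laws.
Clustering lowers the Avrami exponent, but never below $n_*(M)$, and this limit
is asymptotically optimal among all cluster shapes. A measured exponent
therefore gives a lower bound on the number of nuclei per cluster.

Sequential hard-core inhibition raises the exponent at all times if
$\phc\le1/30$ (INST) or $\phc\le1/36$ (CONT). These thresholds come from the
estimates and are not claimed to be optimal. Whether the pointwise inequality
persists up to saturation remains open. For instantaneous nucleation its
integrated form (\ref{sum}) holds at all densities below saturation.

For diffusion controlled growth, the error caused by phantom nuclei is not
uniformly small on an Avrami plot. At late times the exact curve lies $\ln4$
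below the JMA line.

\end{document}
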